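# Familywise Error Control that Adapts to Unknown Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

When $m$ correlated normal statistics are tested at once, the Bonferroni correction uses a cutoff near $\sqrt{2\log m}$. The max-$T$ correction uses a quantile $q$ of the largest noise coordinate. This can be far smaller, but it requires the correlation matrix or replicates of the data. We ask how much of the gain can be had from a single vector of statistics when nothing is known about the correlations. We construct a procedure that estimates an effective number of tests from the smallest $p$-values and strongly controls the familywise error rate for every $m$ and every correlation matrix. With at most $s$ nonzero means, it detects any mean exceeding
$$\min\big\{\sqrt{q^2+2\log s},\ \sqrt{2\log m}\big\}$$
by a fixed factor, without knowledge of $q$ or $s$. We prove that no valid procedure attains a smaller threshold, so the formula is exact to first order in every regime with $q\to\infty$. A companion procedure recovers the set of nonzero means whenever an oracle threshold could do so, up to a $\log\log m$ margin in the squared statistics. Validity rests on a dimension-free inequality for ratios of Gaussian $p$-values, derived from Anderson's theorem and random subsampling.

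## 1 Introduction

Two corrections for multiplicity are in common use with normal test statistics. The Bonferroni correction, with its refinements by Šidák (1967) and Holm (1979), needs no information about dependence and is calibrated essentially to independent tests. The max-$T$ correction compares each statistic with a quantile of the largest null statistic, found from the correlation matrix or by resampling (Westfall and Young, 1993; Meinshausen et al., 2011). Under strong dependence the two cutoffs differ at first order. With a common correlation $\rho$, for instance, the max-$T$ cutoff is about $\sqrt{2(1-\rho)\log m}$, and the error rate of the Bonferroni correction tends to zero (Dey and Bhandari, 2023).

Often only the vector of test statistics is available, and max-$T$ cannot be computed. Eigenvalue-based "effective numbers of tests" (Cheverud, 2001; Nyholt, 2004) also need the correlation matrix. Efron (2007) proposed reading the effect of correlation from the statistics themselves, and Roquain and Verzelen (2022) determined when an unknown normal null can be learned for false discovery rate control. For the familywise error rate, Datta and Dey (2025) and Hiltunen and Rho (2026) estimate a common correlation from one vector and adjust the cutoff accordingly; these methods rely on the assumed correlation structure. Methods that allow an arbitrary unknown matrix calibrate against the independent case, through Šidák's inequality or the Gaussian correlation inequality (Ramdas, 2026). To our knowledge it has remained open whether a procedure can be valid for every correlation matrix and still lower the Bonferroni threshold at first order when signals are sparse and dependence is strong.

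We show that it can, and we determine by exactly how much. Let $q$ be the max-$T$ cutoff and $s$ the number of nonzero means. The optimal detection threshold for procedures valid under all correlation matrices is
$$T=\min\big\{\sqrt{q^2+2\log s},\ \sqrt{2\log m}\big\}.$$
One procedure, valid in finite samples, attains $T$ for all $q$ and $s$ simultaneously. Ignorance of the correlations is thus free at first order when $\log s=o(q^2)$. Otherwise it adds $2\log s$ to the squared threshold, until the Bonferroni value is reached.

The method judges each $p$-value against the next smallest $p$-values instead of against $1/m$. If $L$ $p$-values lie below a level $u$, the data resemble $L/u$ independent tests near that level, and we use a multiple of $L/u$ in place of $m$. This is safe because a centered Gaussian vector is unlikely to leave a wide gap below its largest coordinates, whatever its covariance. Related ratios appear in two earlier methods. The conditionalized Bonferroni procedure of Ellis et al. (2020) rescales by the number of $p$-values below a fixed level, and is validated under independence and in special cases of positive dependence. Spacing tests (Azaïs et al., 2024) compare the maximum with a second maximum defined through the known covariance. Here the level is random and the covariance is unrestricted and never used.

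In §2 we give notation and the published results that we use. Section 3 proves the inequality for ratios of null $p$-values. Section 4 presents the procedure, its optimality and some examples, and §5 sketches the lower bound. In §6 we show that the term $2\log s$ is caused only by signals near the noise level. The remaining proofs are in the appendix.

## 2 Notation and Review

### 2.1 Notation for Gaussian multiple testing

We observe one vector $X=\mu+Z\in\mathbb R^m$ with $Z\sim\mathcal N(0,\Sigma)$, and test $H_j:\mu_j=0$ for $j=1,\dots,m$. Both $\mu$ and $\Sigma$ are unknown, and $\Sigma$ may be singular. Let $\mathcal H_0=\{j:\mu_j=0\}$ and $\|\mu\|_0=m-|\mathcal H_0|$. Coordinates outside $\mathcal H_0$ are called signals.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and put $p(x)=2\Phi(-x)$. The two-sided $p$-values are $P_j=p(|X_j|)$. Their order statistics are $P_{(1)}\le\dots\le P_{(m)}$, with $P_{(k)}=1$ for $k>m$. The function $p(x)e^{x^2/2}=2\int_0^\infty\varphi(u)e^{-xu}\,du$ is decreasing, so
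$$p\big(\sqrt{x^2+2y}\big)\le e^{-y}p(x)\qquad(x,y\ge0).\tag{1}$$

Fix $\alpha\in(0,1/2]$. A procedure $\mathcal P$ is a measurable, possibly randomized, map from $X$ to a set of rejected hypotheses. It is *valid* if it rejects a true null with probability at most $\alpha$ for every $\mu$ and every correlation matrix $\Sigma$.

### 2.2 The max-$T$ benchmark

Let $q(\Sigma)$ be the $1-\alpha$ quantile of $\max_j|Z_j|$. Let $\mathcal C_m(q)$ be the set of $m\times m$ correlation matrices with $q(\Sigma)\le q$. We measure power by
$$\beta(\mathcal P;q,s,A)=\inf\big\{\mathbb P_{\mu,\Sigma}(\mathcal P\text{ rejects }H_j):\ \Sigma\in\mathcal C_m(q),\ \|\mu\|_0\le s,\ |\mu_j|\ge A\big\}.$$
This is the guaranteed probability of finding a signal of size $A$ when at most $s$ signals, of any sizes, are present. Asymptotic statements refer to the following regime.

**Assumption 1.** $m\to\infty$, $q=q_m\to\infty$, and $s=s_m$ is an integer with $1\le s\le m$.

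An oracle that knows $\Sigma$ and rejects when $|X_j|>q(\Sigma)$ has $\beta\to1$ at $A=(1+\epsilon)q$, for every $s$ and every $\epsilon>0$.

### 2.3 Facts on Gaussian and Poisson measures

We write $d_{TV}$ for total variation distance. For (F1)–(F3) see Bogachev (1998), and for (F4) see Last and Penrose (2017).

**(F1) Anderson (1955).** Let $Y$ be a centered Gaussian vector, $C$ a symmetric convex set and $v$ a vector. Then $x\mapsto\mathbb P(Y+xv\in C)$ is even and nonincreasing in $|x|$.

**(F2) Gaussian concentration.** If all $\Sigma_{jj}\le1$, then $\max_j|Z_j|$ exceeds its median by more than $u\ge0$ with probability at most $e^{-u^2/2}$.

**(F3) Cameron–Martin.** Let $G(t)=\xi+B(t)$ on $[-a,a]$, where $\xi$ is standard normal and $B$ is an independent two-sided Brownian motion. For Lipschitz $f$,
$$d_{TV}(G+f,G)=2\Phi(\|f\|/2)-1\le\|f\|,\qquad \|f\|^2=f(0)^2+\int_{-a}^a f'(t)^2\,dt.$$
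For independent copies shifted separately, the squared norms add.

**(F4) Mecke.** For a Poisson process $\eta$ with intensity $h$ and measurable $g\ge0$,
$$\mathbb E\sum_{x\in\eta}g(x,\eta)=\int\mathbb E\,g(x,\eta\cup\{x\})\,h(x)\,dx.$$

## 3 Useful results for the smallest null $p$-values

In this section $\Sigma$ is any covariance matrix with $\Sigma_{jj}\le1$ for all $j$.

### 3.1 Comparison with a fixed reference set

For $\mathcal J\subseteq\mathcal H_0$ let $P_{\mathcal J}=\min_{j\in\mathcal J}P_j$, with $P_\emptyset=\infty$.

**Lemma 1.** *For $i\in\mathcal H_0$, $\mathcal J\subseteq\mathcal H_0\setminus\{i\}$ and $c\in(0,1)$,*
$$\mathbb P(P_i\le c,\ P_{\mathcal J}>P_i/c)\le c\,\mathbb P(P_{\mathcal J}>P_i).$$

*Proof.* Let $\sigma^2=\Sigma_{ii}$. If $\sigma=0$, the left side is zero. Otherwise write $Z_{\mathcal J}=Y+vZ_i$, with $Y$ centered Gaussian and independent of $Z_i$. The event $\{P_{\mathcal J}>u\}$ says that $Z_{\mathcal J}$ lies in a centered cube. By (F1), $\mathbb P(P_{\mathcal J}>u\mid P_i=t)$ is nondecreasing in $t$.

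The density of $P_i$ at $t=p(x)$ is $\sigma^{-1}\exp\{-x^2(\sigma^{-2}-1)/2\}$, which is also nondecreasing in $t$. Let $F(t,u)$ be the product of this density and the conditional probability. Then
$$\int_0^cF(t,t/c)\,dt=c\int_0^1F(cu,u)\,du\le c\int_0^1F(u,u)\,du,$$
which is the claim. ∎

The monotonicity step resembles the positive regression dependence argument of Benjamini and Yekutieli (2001). Here it holds for every covariance matrix, because the event involved is symmetric and convex.

### 3.2 Random reference sets

Events defined by lower order statistics are not convex, so (F1) does not apply to them. We reach them by choosing $\mathcal J$ at random, a device that Clarkson and Shor (1989) used in computational geometry. Define
$$N_0(u)=\#\{j\in\mathcal H_0:P_j\le u\},\qquad V(c,L)=\#\{i\in\mathcal H_0:P_i\le c,\ N_0(P_i/c)\le L\}.$$

**Lemma 2.** *For every $c\in(0,1)$ and every integer $L\ge1$, $\ \mathbb E\,V(c,L)\le e\,cL$.*

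*Proof.* Fix $i\in\mathcal H_0$. Put each other null index in $\mathcal J$ with probability $\lambda=1/L$, independently of the other indices and of $X$. For $u\ge P_i$,
$$\mathbb P(P_{\mathcal J}>u\mid X)=(1-\lambda)^{N_0(u)-1},$$
with $0^0=1$. Averaging Lemma 1 over $\mathcal J$ gives
$$\mathbb E\big[1\{P_i\le c\}(1-\lambda)^{N_0(P_i/c)-1}\big]\le c\,\mathbb E\big[(1-\lambda)^{N_0(P_i)-1}\big].$$
Now sum over $i\in\mathcal H_0$. The $r$th smallest null $p$-value has $N_0(P_i)\ge r$, so the right side sums to at most $c\sum_{r\ge1}(1-\lambda)^{r-1}=cL$. The left side sums to at least $(1-1/L)^{L-1}\,\mathbb EV(c,L)$, and $(1-1/L)^{L-1}\ge e^{-1}$. ∎

For more than $L$ independent standard normal nulls, $V(c,L)$ is binomial with mean $cL$. The lemma is therefore sharp up to the factor $e$.

Joint normality is essential. Let one randomly chosen $p$-value be uniform on $(0,1/m)$, and let all the others share one value uniform on $(1/m,1)$. The marginals are uniform, yet $\mathbb EV(c,1)\to1$ as $m\to\infty$ for every fixed $c$.

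## 4 The ratio correction

### 4.1 Estimating the effective number of tests

Let $\mathcal L=\{1,2,4,8,\dots\}$. For $L=2^k$ put $w_L=1/\{(k+1)(k+2)\}$, so that $\sum_{L\in\mathcal L}w_L=1$.

> **Algorithm 1: The ratio correction $\mathcal P^*$**
>
> **Input:** $p$-values $P_1,\dots,P_m$ and a level $\alpha$.
>
> **Step 1.** Compute $\displaystyle \hat m=\min_{L\in\mathcal L}\frac{eL}{w_L\,P_{(L+1)}}$.
>
> **Step 2.** Reject $H_j$ if $P_j<\alpha/\hat m$.

The procedure needs only a sort of the $p$-values. If $P_{(2)}=0.01$, for example, then $\hat m\le544$ however many hypotheses were tested. Equivalently, it rejects when $|X_j|>\hat t$, where $p(\hat t)=\alpha/\hat m$.

**Theorem 1.** *For every $m$, every $\mu$ and every covariance matrix with $\Sigma_{jj}\le1$, the expected number of true nulls rejected by $\mathcal P^*$ is at most $\alpha$. In particular, $\mathcal P^*$ is valid.*

Allowing $\Sigma_{jj}<1$ covers statistics formed with conservative standard errors. The next result bounds the cutoff for each realization of the data. Let $M_l$ be the $l$th largest of the $|X_j|$, $j\in\mathcal H_0$, with $M_l=0$ if $l>|\mathcal H_0|$.

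**Proposition 1.** *If $\|\mu\|_0\le s$, then for every integer $l\ge1$,*
$$\hat t^{\,2}\le M_l^2+2\log\Big\{\frac{2e}{\alpha}\,(s+l)\,\log_2^2\big(8(s+l)\big)\Big\}.$$

Our main result shows that this cutoff is optimal at first order.

**Theorem 2.** *Under Assumption 1, let $T=\min\{\sqrt{q^2+2\log s},\sqrt{2\log m}\}$ and fix $\epsilon\in(0,1)$.*

*(i) The ratio correction satisfies $\beta(\mathcal P^*;q,s,(1+\epsilon)T)\to1$.*

*(ii) Every sequence of valid procedures $\mathcal P_m$, even one that depends on $q$ and $s$, satisfies*
$$\limsup_{m\to\infty}\ \beta(\mathcal P_m;q,s,(1-\epsilon)T)\le\alpha.$$

The value $\alpha$ in (ii) is achieved by ignoring the data and rejecting everything with probability $\alpha$. Below $T$, then, no valid procedure has a nontrivial power guarantee.

**Corollary 1.** *Suppose also that $\limsup q^2/(2\log m)<1$. There are valid procedures with $\beta\to1$ at $A=(1+\epsilon)q$ for every $\epsilon>0$ if and only if $\log s=o(q^2)$.*

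Indeed, if $\log s=o(q^2)$, then $T\sim q$ and (i) applies. Otherwise $T/q$ stays above a constant greater than one along a subsequence, and (ii) applies along it. In the polynomial calibration $q^2=2a\log m$ and $s\asymp m^b$, the optimal threshold is $\sqrt{2\min(a+b,1)\log m}$.

**Remark 1.** One may run $\mathcal P^*$ at level $\gamma\alpha$ and Holm's procedure at level $(1-\gamma)\alpha$, and report the union of the rejections. For any fixed $\gamma\in(0,1)$ this is valid and satisfies Theorem 2(i). The gain under dependence can therefore be bought for an arbitrarily small share of the level.

### 4.2 Examples of the ratio correction

The same procedure is used in each example, and it is not told which structure holds.

**Example 1 (Weak dependence).** Taking $l=m+1$ in Proposition 1 gives $\hat t^{\,2}\le2\log m+O(\log\log m)$ for all data. At first order nothing is lost relative to the Bonferroni correction.

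**Example 2 (Equicorrelation).** Let $Z_j=\sqrt\rho\,W+\sqrt{1-\rho}\,\varepsilon_j$, with $W,\varepsilon_1,\dots,\varepsilon_m$ independent standard normals. By Markov's inequality, the $s$th largest $\varepsilon_j^2$ is at most $2\log(m/s)+O_p(1)$. Taking $l=s$ gives
$$\hat t^{\,2}\le2(1-\rho)\log m+2\rho\log s+O_p(\sqrt{\log m}).$$
For $s=m^{o(1)}$ this matches the max-$T$ cutoff at first order. The procedure of Datta and Dey (2025) attains an asymptotically exact level within the equicorrelated model, which ours does not claim. Ours remains valid when that model is wrong.

**Example 3 (Low rank).** If $\Sigma$ is a correlation matrix of rank $d$, then $M_1\le\|g\|$ for a standard normal vector $g\in\mathbb R^d$. Taking $l=1$ bounds $\hat t$ in terms of $\|g\|$, $s$ and $\alpha$ alone. For fixed $d$ and $s$, the cutoff is bounded in probability as $m\to\infty$.

## 5 A proof sketch for the lower bound

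A valid procedure must guard against about $e^{T^2/2}$ independent nulls, whose largest members reach almost $T$. We build a model with $q(\Sigma)\le q$ and at most $s$ signals in which such nulls could be hiding.

The nulls of this model lie on circles. The $k$th circle consists of about $n/k$ coordinates of the form $\langle g_k,(\cos\theta,\sin\theta)\rangle$, where $g_k$ is a standard normal vector in the plane and $n$ is slightly below $e^{T^2/2}$. With slightly fewer than $e^{q^2/2}$ circles, the largest null stays below $q$. The first circle to reach a height $u<q$ has index about $e^{u^2/2}$, so it carries about $ne^{-u^2/2}$ points. On a logarithmic scale the nulls thus resemble $n$ independent normals truncated at $q$. The missing tail has about $ne^{-q^2/2}\le s$ points, and we fill it with signals.

The densities of the angles and of the signal means are drawn from a Gaussian process prior. Adding a much smaller sample of independent nulls then amounts to a small smooth shift of these densities, which is undetectable by (F3). A signal of size $(1-\epsilon)T$ cannot be told from one of the added nulls. By (F4), it can be rejected with probability at most $\alpha+o(1)$.

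## 6 Extension to well-separated signals

The signals in §5 fill the whole range between $q$ and $T$. If the signals stand clear of the noise, their number should not matter. The following procedure counts only the $p$-values that narrowly miss the cutoff. For $L\in\mathcal L$ let
$$\tilde c_L=\frac{\alpha w_L}{2e\,(L+\log_2m)}.$$
The *near-miss procedure* rejects $H_i$ if there are $L\in\mathcal L$ and $t\in[P_i,\tilde c_L]$ such that $\#\{j:t<P_j\le t/\tilde c_L\}\le L$.

**Theorem 3.** *Let $\Sigma_{jj}\le1$ for all $j$.*

*(i) For every $\mu$, the near-miss procedure rejects a true null with probability at most $\alpha$.*

*(ii) Fix $L\in\mathcal L$ and let $M^+=\sqrt{M_1^2+2\log(1/\tilde c_L)}$. If at most $L$ signals satisfy $M_1<|X_j|\le M^+$, then every $H_i$ with $|X_i|>M^+$ is rejected.*

*(iii) The rejected set equals the set of signals with probability at least*
$$\mathbb P\Big(\min_{j\notin\mathcal H_0}X_j^2>M_1^2+2\log\frac{4e\log_2(2m)}{\alpha}\Big)-\alpha.$$

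Any threshold rule, even one whose threshold is chosen with knowledge of $\mathcal H_0$, recovers the signals only if $\min_{j\notin\mathcal H_0}X_j^2>M_1^2$. With $\alpha=1/\log m$, part (iii) matches this condition up to an additive $O(\log\log m)$, for every covariance matrix and any number of signals. Gao and Stoev (2020) showed that Bonferroni-type thresholds are optimal among threshold rules for exact recovery under a weak dependence condition, and that their boundary can fail without it. Theorem 3 needs no such condition.

## 7 Discussion

### 7.1 An open question: the constant in Lemma 2

We do not know whether the factor $e$ in Lemma 2 can be replaced by one. The proof gives the constant one for $L=1$, and independent nulls attain it for every $L$. A positive answer would reduce $\hat m$ by a factor of $e$ without changing any first-order result.

### 7.2 Summary

A single vector of normal statistics carries enough information about its own dependence to improve on the Bonferroni threshold, with no loss of finite-sample validity. The optimal threshold is $\min\{\sqrt{q^2+2\log s},\sqrt{2\log m}\}$, and the ratio correction attains it with no tuning.

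The results have limits. They concern two-sided tests of point nulls under joint normality. Optimality is first order and minimax over $\mathcal C_m(q)$, so a procedure tailored to one matrix may do better at that matrix. Finally, the procedures are not monotone: lowering one $p$-value can remove another rejection, because it is evidence of a larger effective number of tests.

# Appendix

## A Useful lemmas

This section builds the model for Theorem 2(ii). We may assume $q\le T$. Otherwise $T=\sqrt{2\log m}$, and replacing $q$ by $T$ leaves $T$ unchanged and shrinks $\mathcal C_m(q)$. All statements are for sufficiently large $m$, and all $O(\cdot)$ and $o(1)$ terms are deterministic.

### A.1 Two experiments

Put
$$b=\sqrt q,\qquad J=\lfloor q\rfloor-3,\qquad K=\lfloor e^{(q-1)^2/2}\rfloor,\qquad n=e^{(1-\epsilon/2)T^2/2},\qquad n_0=e^{(1-\epsilon)T^2/2},$$
$$A=(1-\epsilon)T,\qquad I=[A,A+\sqrt T],\qquad D=\{y:J-b\le|y|\le T+2+b\}.$$
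Both $D$ and $[0,2\pi]$ lie in $[-3T,3T]$.

**The prior.** Let $G_0,\dots,G_K$ be independent copies of $T^{-2}\{\xi+B(t)\}$ on $[-3T,3T]$, with $\xi$ and $B$ as in (F3). Given these, draw independent Poisson processes:

- for $1\le k\le K$, angles $\Theta_k$ on $[0,2\pi]$ with intensity $(n/k)\{1+G_k(\theta)\}_+$;
- means $\mathcal Y$ on $D$ with intensity $n\varphi(y)\{1+G_0(y)\}_+$.

**The noise.** Independently of the prior, draw standard normal vectors $g_1,g_2,\dots\in\mathbb R^2$ and standard normal variables $W$ and $W'$, all independent. Write $g_k=r_k(\cos\vartheta_k,\sin\vartheta_k)$, so that $\mathbb P(r_k\ge u)=e^{-u^2/2}$.

Each $\theta\in\Theta_k$ gives a null coordinate with value $\langle g_k,(\cos\theta,\sin\theta)\rangle=r_k\cos(\theta-\vartheta_k)$. Each $y\in\mathcal Y$ gives a coordinate with mean $y$ and value $y+W$. Let $\omega$ be the multiset of all these values. We enlarge it in two ways.

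- The *signal experiment* adds one coordinate with mean $U$ and value $U+W$, where $U$ is uniform on $I$ and independent of everything else.
- The *null experiment* adds a Poisson$(n_0)$ number of independent standard normal null coordinates. Their values form a Poisson process $\eta$ with intensity $h=n_0\varphi$, independent of $\omega$.

If there are at most $m$ coordinates, we pad to length $m$ with null coordinates all equal to $W'$, and put the coordinates in uniformly random order. Condition on the angles, the means, the number of added coordinates and the order. In either experiment the resulting vector is then Gaussian with unit variances.

Fix a valid procedure $\mathcal P$. For a multiset $\zeta$ and $x\in\zeta$, let $\psi(x,\zeta)$ be the probability that $\mathcal P$ rejects the coordinate carrying $x$ after this padding and ordering. Set $\psi(x,\zeta)=0$ if $|\zeta|>m$.

### A.2 The signal experiment lies in the class

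**Lemma A.** $\ \beta(\mathcal P;q,s,A)\le\mathbb E\,\psi(U+W,\ \omega\cup\{U+W\})+o(1)$.

*Proof.* We have $\mathbb E\{1+G_k(t)\}_+\le2$, $(J-b)^2\ge q^2-O(T^{3/2})$ and $T^2\le q^2+2\log s$. Hence
$$\mathbb E|\mathcal Y|\le2n\,e^{-(J-b)^2/2}\le s\,e^{-\epsilon T^2/4+O(T^{3/2})}=o(s).$$
Since $m\ge e^{T^2/2}$, also
$$\mathbb E|\omega|\le4\pi n(1+\log K)+2n=o(m).$$
By Markov's inequality, with probability $1-o(1)$ the signal experiment has at most $m$ coordinates before padding and at most $s$ signals.

For any angles, the largest absolute noise coordinate is at most $\max(r_1,\dots,r_K,|W|,|W'|)$. This exceeds $q$ with probability at most $(K+2)e^{-q^2/2}=o(1)$, so the correlation matrix lies in $\mathcal C_m(q)$. Finally, $U\ge A$. Outside a set of prior probability $o(1)$, the added coordinate is therefore rejected with conditional probability at least $\beta(\mathcal P;q,s,A)$. ∎

### A.3 The added nulls are invisible

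**Lemma B.** $\ d_{TV}(\omega\cup\eta,\ \omega)=o(1)$.

*Proof.* **A typical event for the noise.** For integers $|j|\le J$ let $k_j=\min\{k\ge1:r_k\ge|j|+1\}$. This is a geometric variable with mean $e^{(|j|+1)^2/2}$. Consider the event
$$|W|\le b,\qquad\max_{k\le K}r_k\le q,\qquad k_j\le e^{(|j|+1)^2/2+b}\ \text{ for all }|j|\le J.\tag{2}$$
Its complement has probability at most $e^{-b^2/2}+Ke^{-q^2/2}+(2J+1)e^{-b}=o(1)$. On (2) we have $k_j\le K$, because $(q-2)^2/2+b\le(q-1)^2/2$.

For the rest of the proof, condition on values of $W,g_1,g_2,\dots$ satisfying (2). Given $G=(G_0,\dots,G_K)$, the multiset $\omega$ is then a Poisson process. Its intensity measure $\Lambda(G)$ is the sum of the images of the prior intensities under the maps $\theta\mapsto r_k\cos(\theta-\vartheta_k)$ and $y\mapsto y+W$.

**Splitting the added intensity.** Let $\chi(x)=(1-|x|)_+$ and $h_j(x)=h(x)\chi(x-j)$, so that $h=\sum_{j\in\mathbb Z}h_j$. Put $h^\flat=\sum_{|j|\le T+1}h_j$. Then $h^\flat=h$ on $[-T,T]$, and
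$$\int(h-h^\flat)\le n_0e^{-T^2/2}=o(1).\tag{3}$$

For $|j|\le J$ and $k=k_j$, define
$$f_j(\theta)=\frac{k}{2n}\,h_j\big(r_k\cos(\theta-\vartheta_k)\big)\,r_k\,|\sin(\theta-\vartheta_k)|.$$
The support of $h_j$ lies in $[-r_k,r_k]$, and the map $\theta\mapsto r_k\cos(\theta-\vartheta_k)$ covers this interval twice as $\theta$ ranges over $[0,2\pi]$. The image of $(n/k)f_j(\theta)\,d\theta$ is therefore $h_j(x)\,dx$.

For $J<|j|\le T+1$, set $k_j=0$ and define
$$f_j(y)=\frac{h_j(y+W)}{n\varphi(y)}=\frac{n_0}{n}\,\chi(y+W-j)\,e^{-yW-W^2/2}.$$
On the support of $f_j$ we have $J\le|y+W|\le T+2$, so the support lies in $D$. The image of $n\varphi(y)f_j(y)\,dy$ is again $h_j(x)\,dx$.

Let $F_k$ be the sum of the $f_j$ with $k_j=k$, and let $F=(F_0,\dots,F_K)$. Each $F_k$ is nonnegative and does not depend on $G$. If $G_k\ge-1$ everywhere for all $k$, then
$$\Lambda(G+F)=\Lambda(G)+h^\flat(x)\,dx.\tag{4}$$
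By the reflection principle, this condition fails with probability at most
$$(K+1)\big(e^{-T^4/8}+4e^{-T^3/24}\big)=o(1).\tag{5}$$

**The size of the shift.** For $|j|\le J$, both the supremum and the Lipschitz constant of $h_j$ are $O(T)\,n_0\exp\{-(|j|-1)_+^2/2\}$. By (2),
$$k_j\exp\{-(|j|-1)_+^2/2\}\le e^{2|j|+1+b}\qquad\text{and}\qquad r_{k_j}\le T.$$
For $|j|>J$ we have $|yW|\le3T^{3/2}$ on $[-3T,3T]$. In both cases the supremum and the Lipschitz constant of $f_j$ on $[-3T,3T]$ are at most $(n_0/n)\,e^{O(T^{3/2})}$.

There are $O(T)$ indices $j$, and $n_0/n=e^{-\epsilon T^2/4}$. By (F3) and the triangle inequality,
$$d_{TV}(G+F,G)\le T^2\sum_j\|f_j\|\le e^{-\epsilon T^2/4+O(T^{3/2})}=o(1).\tag{6}$$

**Conclusion.** Given $G$, the multiset $\omega\cup\eta$ is Poisson with intensity $\Lambda(G)+h\,dx$. By (3), (4) and (5), its law is within $o(1)$ of the mixed Poisson process directed by $\Lambda(G+F)$. By (6), that law is within $o(1)$ of the mixed Poisson process directed by $\Lambda(G)$, which is the law of $\omega$. The bounds are uniform over (2), so we may average over the noise. ∎

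### A.4 Validity in the null experiment

**Lemma C.** $\ \mathbb E\,\psi(U,\ \omega\cup\eta\cup\{U\})\le\alpha+o(1)$.

*Proof.* Let $a(x)=1\{x\in I\}/\{\sqrt T\,h(x)\}$ and $S=\sum_{x\in\eta}a(x)$. We have
$$\min_Ih=n_0\,\varphi(A+\sqrt T)=e^{\epsilon(1-\epsilon)T^2/2+O(T^{3/2})}\to\infty.$$
Hence $\mathbb ES=1$ and $\operatorname{Var}S=\int a^2h\le(\sqrt T\min_Ih)^{-1}=o(1)$.

In the null experiment, let $\mathcal E$ be the event that $|\omega\cup\eta|\le m$ and $\mathcal P$ rejects a coordinate from $\eta$. These coordinates are true nulls, so validity gives $\mathbb P(\mathcal E)\le\alpha$. The sum of $a(x)$ over the rejected points of $\eta$ is at most $S\,1_{\mathcal E}\le1_{\mathcal E}+|S-1|$. Taking expectations,
$$\mathbb E\sum_{x\in\eta}a(x)\,\psi(x,\omega\cup\eta)\le\alpha+o(1).$$
The product $ah$ is the density of $U$. By (F4), applied given $\omega$, the left side equals $\mathbb E\,\psi(U,\omega\cup\eta\cup\{U\})$. ∎

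## B Proof of main results

### B.1 Proof of Theorem 1

Let $c_L=\alpha w_L/(eL)<1$. If $H_i$ is rejected, then $P_i<c_LP_{(L+1)}$ for some $L\in\mathcal L$. It follows that $P_i\le c_L$ and that at most $L$ of all the $p$-values are at most $P_i/c_L$. In particular, $N_0(P_i/c_L)\le L$.

The number of rejected true nulls is thus at most $\sum_LV(c_L,L)$. By Lemma 2, its expectation is at most $\sum_Le\,c_LL=\alpha$. ∎

### B.2 Proof of Proposition 1

Let $L$ be the smallest element of $\mathcal L$ with $L\ge s+l$. Then $L<2(s+l)$ and $1/w_L\le\log_2^2(8(s+l))$.

If $L<m$, at least $l$ of the $L+1$ smallest $p$-values are null, so $P_{(L+1)}\ge p(M_l)$. If $L\ge m$, then $P_{(L+1)}=1$ and the same bound holds. Therefore
$$p(\hat t)\ge\frac{\alpha w_L}{eL}\,p(M_l)\ge e^{-y}p(M_l),\qquad e^y=\frac{2e}{\alpha}(s+l)\log_2^2\big(8(s+l)\big).$$
By (1), $\hat t\le\sqrt{M_l^2+2y}$. ∎

### B.3 Proof of Theorem 2

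*(i)* Since $\alpha\le1/2$, the median of $\max_j|Z_j|$ is at most $q$ for $\Sigma\in\mathcal C_m(q)$. By (F2), $M_1\le q+\sqrt q$ with probability at least $1-e^{-q/2}$. On this event, Proposition 1 with $l=1$ gives $\hat t^{\,2}\le(1+o(1))(q^2+2\log s)$. With $l=m+1$ it gives $\hat t^{\,2}\le(2+o(1))\log m$ for all data.

Thus $\hat t\le(1+\epsilon/2)T$ on this event for large $m$. If $|\mu_j|\ge(1+\epsilon)T$, the probability that $H_j$ is not rejected is at most $e^{-q/2}+p(\epsilon T/2)=o(1)$, uniformly over the class.

*(ii)* The variable $U$ is independent of $(\omega,\eta,W)$. By Lemma B,
$$d_{TV}\big((\omega\cup\eta,U),\ (\omega,U)\big)=o(1).$$
Given $(\omega,W)$, the variables $U$ and $U+W$ are uniform on intervals of length $\sqrt T$ that differ by a shift of $W$. Hence
$$d_{TV}\big((\omega,U),\ (\omega,U+W)\big)\le\mathbb E|W|/\sqrt T=o(1).$$
The function $(\zeta,x)\mapsto\psi(x,\zeta\cup\{x\})$ takes values in $[0,1]$. Combining these two bounds with Lemmas A and C gives
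$$\begin{aligned}\beta(\mathcal P;q,s,A)&\le\mathbb E\,\psi(U+W,\omega\cup\{U+W\})+o(1)\\&\le\mathbb E\,\psi(U,\omega\cup\eta\cup\{U\})+o(1)\\&\le\alpha+o(1).\end{aligned}$$
None of the error terms depends on $\mathcal P$. ∎

### B.4 Proof of Theorem 3

*(i)* Fix $L$ and write $c=\tilde c_L$. Suppose that a true null is rejected through this $L$ and some $t$. Let $v=N_0(t)\ge1$. Each of these $v$ nulls satisfies $P_i\le c$ and $N_0(P_i/c)\le N_0(t/c)\le v+L$.

Choose the integer $k$ with $2^k\le v<2^{k+1}$, so that $0\le k\le\log_2m$. Then $V(c,2^{k+1}+L-1)\ge2^k$. By Markov's inequality and Lemma 2, this happens for some such $k$ with probability at most
$$\sum_{0\le k\le\log_2m}ec\,\{2+(L-1)2^{-k}\}\le2ec\,(\log_2m+L)=\alpha w_L.$$
Summing over $L\in\mathcal L$ proves (i).

*(ii)* Write $c=\tilde c_L$. By (1), $|X_i|>M^+$ implies $P_i<c\,p(M_1)$. Let $t$ be the largest $p$-value strictly below $c\,p(M_1)$, so that $P_i\le t\le c$.

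Any $P_j\in(t,t/c]$ satisfies $c\,p(M_1)\le P_j<p(M_1)$, and hence $M_1<|X_j|\le M^+$. Such a coordinate is a signal, and there are at most $L$ of them by assumption. So $H_i$ is rejected.

*(iii)* We have $1/\tilde c_1=4e\log_2(2m)/\alpha$. On the displayed event, part (ii) with $L=1$ shows that every signal is rejected. By (i), some true null is rejected with probability at most $\alpha$. ∎
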